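# Closed PDF Formulas for a Reacting and Diffusing System Advected by a White in Time Random Velocity Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink and Xin found closed equations for the probability distribution functions (PDFs) of a reacting system carried by a smooth white in time velocity field, without molecular diffusion. We extend their closure to positive diffusivity $\kappa$. Their formulas persist until the time $T=\log(1/\kappa)/(2\lambda)$, where $\lambda$ is the Lyapunov exponent of the flow. After that time the PDFs are images of Gaussian laws under the solution of one deterministic reaction-diffusion system. We prove error bounds for general reactions, for any number of points, and without isotropy. For the non-premixed flame the closure becomes exact as $\kappa\to0$, uniformly in position, time and reaction rate. It yields the mapping closure PDF, the flamelet equation, and an explicit burning law.

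## 1. Introduction

This paper concerns the PDFs of solutions of
$$u_t+v(x,t)\circ\nabla u=\kappa\Delta u+f(u),\qquad u(x,0)=u_0(x),\tag{1.1}$$
where $u\in\mathbb R^m$, $x\in\mathbb R^N$, $N\ge2$, and $\circ$ is the Stratonovich product. The velocity is centered, Gaussian and incompressible, with
$$E[v_i(x,t)v_j(y,s)]=D_{ij}(x-y)\,\delta(t-s)$$
for a smooth matrix function $D$. The main example is the isothermal non-premixed flame with fuel $u_1$, oxidizer $u_2$ and rate constant $K$:
$$f(u)=-Ku_1u_2\,(1,1).\tag{1.2}$$

Put $D_\kappa=D(0)+2\kappa I$. The one point PDF satisfies
$$P_t+\nabla_u\cdot(fP)=\tfrac12\nabla_x\cdot(D_\kappa\nabla_xP)-\tfrac12\partial_{u_i}\partial_{u_j}(\chi_{ij}P).\tag{1.3}$$
This equation is not closed, because it contains the conditional dissipation $\chi_{ij}=2\kappa E[\nabla u_i\cdot\nabla u_j\mid u]$. Eyink and Xin [1] treated $\kappa=0$, where that term is absent. They solved the resulting equation and derived its multi-point version. However, reactants that start apart never meet when $\kappa=0$, so such a flame does not burn.

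For $\kappa>0$ the dissipation is usually modeled. Examples are the mapping closure [2, 3], the flamelet equation [4], and conditioning on a reference variable or a shadow position [5, 6]. Physical theories of smooth flows give scalar statistics below the correlation length of $v$ and a mixing time logarithmic in $\kappa$ [7, 8]. The variance in a mixing front is modeled in [9].

Rigorous results include enhanced dissipation of passive scalars on compact domains [10]. On $\mathbb R^N$, with $f=0$ and fixed $\kappa>0$, Dunlap and Gu [11] show that the solution is deterministic to leading order as $t\to\infty$. Kotitsas, Luo and Maurelli [12] identify the Gaussian correction. Deterministic limits also arise when the correlation length of $v$ tends to zero, with or without reactions [13, 14]. We know of no earlier theorem that identifies the PDF between the unmixed regime of [1] and these mixed regimes.

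We describe the whole range by one formula. Let $X_{t,s}(x)$ be the position at time $s\le t$ of the fluid particle that is at $x$ at time $t$. Let $\lambda$ be the top Lyapunov exponent of this flow, and set
$$T=\frac{\log(1/\kappa)}{2\lambda},\qquad a(t)=(t-T)_+.$$
Let $w$ solve the deterministic system in which eddy diffusion is switched on at time $T$:
$$w_t=\tfrac12\mathbf 1_{\{t>T\}}\nabla\cdot(D_\kappa\nabla w)+f(w),\qquad w(x,0)=u_0(x).\tag{1.4}$$
We prove that $u$ is close in mean square to
$$\tilde u(x,t)=w\big(X_{t,a(t)}(x),\,t\big).\tag{1.5}$$
When $\kappa=0$ we have $T=\infty$ and $u=\tilde u$, which is the case solved in [1].

In section 2, we bound $u-\tilde u$ and obtain the one point PDF (Theorem 2.1). For a general reaction with Lipschitz constant $L$, the bound contains a factor $e^{4Lt}$. It therefore covers the regime $LT=O(1)$, in which reaction and mixing compete. For (1.2) and other dissipative chemistry we remove all restrictions on the reaction rate (Theorem 2.2), and we then compute the flame statistics (Proposition 2.1).

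In section 3, we find all multi-point PDFs in explicit form (Theorem 3.1). Section 4 contains concluding remarks.

## 2. One Point PDF Formula and its Consequences

Write $\langle r\rangle=(1+|r|^2)^{1/2}$ and $d(r)=D(0)-\frac12(D(r)+D(-r))$. We assume
$$|D(r)|\le C\langle r\rangle^{-1},\qquad d(r)\ge c\min(|r|^2,1)\,I.\tag{2.1}$$
For example, (2.1) holds if the spectral density $\hat D(k)$ is a Schwartz function and is positive definite on $k^\perp$ for $k$ in some open set. This follows from $e\cdot d(r)e=\int(1-\cos k\cdot r)\,e\cdot\hat D(k)e\,dk$.

We take $0<\kappa\le1/2$, bounded deterministic data, and
$$\operatorname{Lip}u_0\le\Lambda,\qquad |f|\le L,\qquad \operatorname{Lip}f\le L.\tag{2.2}$$
A reaction with a bounded invariant region is cut off outside that region. We also consider *front data*, which equal one constant for $x_1>0$ and another for $x_1\le0$. Constants $c,C>0$ depend only on $D$, $m$ and $\sup|u_0|$ unless stated otherwise.

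Let $Y_{t,s}(x)$ be the backward trajectory perturbed by $\sqrt{2\kappa}\,d\beta$, where $\beta$ is a Brownian motion independent of $v$. Both $X$ and $Y$ are stochastic flows with independent increments [15]. By incompressibility there is no Itô correction. Thus a single trajectory of $X$ or $Y$ is, in reversed time, a Brownian motion with covariance $D(0)$ or $D_\kappa$ respectively.

The Markov operators $S_{s,t}g(x)=E_\beta\,g(Y_{t,s}(x))$ solve (1.1) with $f=0$, and $S_{s,t}S_{r,s}=S_{r,t}$. Let $H_t$ be convolution with the centered Gaussian of covariance $tD_\kappa$. We use the mild solutions
$$u(t)=S_{0,t}u_0+\int_0^tS_{s,t}f(u(s))\,ds,\qquad w(t)=H_{a(t)}u_0+\int_0^tH_{a(t)-a(s)}f(w(s))\,ds,\tag{2.3}$$
which exist uniquely by Picard iteration.

For a random field put $\|F\|=\sup_x(E|F(x)|^2)^{1/2}$. If $F$ depends only on the velocity before time $s$, independence and Jensen's inequality give
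$$E\,S_{s,t}F=H_{t-s}EF,\qquad \|S_{s,t}F\|\le\|F\|.\tag{2.4}$$

### 2.1 Separation of Two Particles

The difference $R$ of two trajectories in the same velocity field is a diffusion with generator
$$\mathcal L=d(r):\nabla^2+\nu\Delta.$$
Here $\nu=0$, $\kappa$ or $2\kappa$ according as neither, one, or both trajectories carry independent molecular noise. We show that $R$ stays small until an almost deterministic time and is mostly large afterwards. Assume first that $0<\nu\le1$. No constant will depend on $\nu$.

**The Lyapunov exponent.** We start from the classical test function of Khasminskii [16], used for two-point motions by Baxendale and Stroock [17]. Since $d$ is even, $d=d^0+O(|r|^4)$, with $d^0$ quadratic and $d^0\ge c|r|^2I$.

On functions of $r/|r|$, the operator $\mathcal L^0=d^0:\nabla^2$ acts as an elliptic diffusion operator on the sphere. By the Fredholm alternative there are a unique number $\lambda$ and a smooth $\psi\ge0$ on the sphere such that
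$$\mathcal L^0V_0=\lambda,\qquad V_0(r)=\log|r|+\psi(r/|r|).$$
Since $\mathcal L^0$ generates the linearized flow, Itô's formula shows that $\lambda$ is the top Lyapunov exponent. It is positive. Indeed, $d^0$ is divergence free, so
$$\lambda\,|\{V_0<0\}|=\int_{\{V_0=0\}}\frac{\nabla V_0\cdot d^0\nabla V_0}{|\nabla V_0|}>0.$$

**Test functions with diffusion.** Let $\mathcal A=\mathcal L^0+\Delta$ and
$$F_0(y)=\log\langle y\rangle+\zeta_0(|y|)\,\psi(y/|y|),$$
where $\zeta_0$ is smooth, nondecreasing, zero on $[0,1]$ and one on $[2,\infty)$. Then $\mathcal AF_0=\lambda+O(\langle y\rangle^{-2})$ and $\mathcal AF_0(0)=N$. Hence $\mathcal AF_0\ge c$ outside a compact annulus. On that annulus $\nabla F_0\neq0$, since $y\cdot\nabla F_0>0$ for $y\ne0$.

Put $F=\phi(F_0)$, where $\phi(0)=0$ and $\phi'(s)=\exp(-Be^{-s})$. Then
$$\mathcal AF=\phi'(F_0)\big[\mathcal AF_0+Be^{-F_0}\,\nabla F_0\cdot(d^0+I)\nabla F_0\big].$$
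For a large fixed $B$ we obtain
$$\mathcal AF\ge c,\quad |\mathcal AF-\lambda|\le C\langle y\rangle^{-1},\quad F=\log\langle y\rangle+O(1),\quad |\nabla^jF|\le C\langle y\rangle^{-j}\ \ (j=1,2).$$

Now set $y=r/\sqrt\nu$ and $V(r)=F(y)+\frac12\log\nu$, and write $\Gamma(V)=\nabla V\cdot(d+\nu I)\nabla V$. Then $\Gamma(V)\le C$ and $\mathcal LV=\mathcal AF(y)+O(|r|^2)$. Fix $r_1\le1$ so that $\mathcal LV\ge c$ on the ball $|r|\le r_1$. We have
$$\mathcal Le^{pV}=e^{pV}\big(p\,\mathcal LV+p^2\Gamma(V)\big),\qquad p\in\mathbb R.\tag{2.5}$$
So for a small fixed $p\in(0,1]$, the function $J=e^{pV}-e^{-pF(y)}$ satisfies on this ball
$$|J|+\Gamma(J)\le C,\qquad \mathcal LJ\ge c\,(|r|^p+\langle y\rangle^{-p})\ge c\,|\mathcal LV-\lambda|.$$
With $V_\pm=V\pm CJ$ and $C$ large, it follows that on $|r|\le r_1$,
$$\mathcal LV_-\le\lambda\le\mathcal LV_+,\qquad \Gamma(V_\pm)\le C_1,\qquad V_\pm=\tfrac12\log(\nu+|r|^2)+O(1).\tag{2.6}$$
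We may take $C_1\ge\lambda$.

**Before separation.** Let $R_0=r_0$, and let $\tau\ge0$ be any number with
$$\Big|\lambda\tau-\tfrac12\log_+\frac1{\nu+|r_0|^2}\Big|\le b_0.\tag{2.7}$$
Constants may now depend on $b_0$. Let $\sigma$ be the first time that $|R|\ge r_1$.

Suppose $|r_0|<r_1$, so that $V_\pm(r_0)=-\lambda\tau+O(1)$. For $0\le\theta\le1$ we have $|R_s|\wedge1\le Ce^{\theta V_-(R_{s\wedge\sigma})}$. By (2.5) for $V_-$ and (2.6),
$$E(|R_s|\wedge1)\le C\exp\{-\theta\lambda(\tau-s)+C_1\theta^2\tau\},\qquad s\le\tau.$$
The choice $\theta=\lambda(\tau-s)/(2C_1\tau)$ gives the bound $Ce^{-c(\tau-s)^2/\tau}$. Its integral over $[0,t]$ is at most $C\min(t,\sqrt\tau)e^{-c(\tau-t)^2/\tau}$. If $t\ge\tau/2$, then $\sqrt\tau\le\sqrt{2t}$. If $t<\tau/2$, a factor $1+\sqrt\tau$ can be absorbed by halving $c$. Therefore
$$\int_0^tE(|R_s|\wedge1)\,ds\le C\min(t,\sqrt t)\,e^{-c(\tau-t)^2/\tau},\qquad 0<t\le\tau.\tag{2.8}$$
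If $|r_0|\ge r_1$, then $\tau\le C$ and (2.8) is immediate.

**After separation.** When $|r_0|<r_1$, Itô's formula for $V_+$ gives $\lambda(t\wedge\sigma)\le\lambda\tau+C-M_t$, where $M$ is a martingale with $EM_t^2\le Ct$. Otherwise $\sigma=0$. In both cases
$$E(t\wedge\sigma-\tau)_+\le C(1+\sqrt t).$$

Next let $W=\zeta V+B'\langle r\rangle$, where the cutoff $\zeta$ equals one for $|r|\le r_1/2$ and zero for $|r|\ge r_1$. The function $\langle r\rangle$ is convex, and $\Delta\langle r\rangle\ge(N-1)\langle r\rangle^{-1}$. By (2.1), $\mathcal LW\ge c\langle r\rangle^{-1}$ on all of $\mathbb R^N$ if $B'$ is large. Since $\zeta V\le C$ and $\zeta(R_\sigma)=0$,
$$c\,E\int_{t\wedge\sigma}^t\langle R_s\rangle^{-1}ds\le E[W(R_t)-W(R_{t\wedge\sigma})]\le C+B'E|R_t-R_{t\wedge\sigma}|\le C(1+\sqrt t).$$
We add the last two estimates when $t\ge1$, and use the trivial bound $t$ when $t<1$. This gives
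$$\int_\tau^tE\langle R_s\rangle^{-1}ds\le C\sqrt t,\qquad t\ge\tau.\tag{2.9}$$
Trajectories depend continuously on the noise amplitude, so we may let $\nu\to0$ when $r_0\ne0$. We have proved:

**Lemma 2.1.** *Assume (2.1), $0\le\nu\le1$, $\nu+|r_0|^2>0$ and (2.7). Then (2.8) and (2.9) hold, with constants depending only on $D$ and $b_0$.*

### 2.2 Derivation of the One Point PDF Formula

For a small fixed $c>0$, define the nondecreasing function
$$\varepsilon(t)=\min(t^{1/2},t^{1/4})\,e^{-c(T-t)_+^2/T}.$$
Since $T\ge\log2/(2\lambda)$, we have $t^{1/4}\le C\varepsilon(t)$ for $t\ge T$. Let $g$ be a deterministic bounded Lipschitz function. We may treat its components separately.

**Passive scalar over a time at most $T$.** Apply (2.8) to $R=Y-X$, with $\nu=\kappa$, $r_0=0$ and $\tau=T$. Since $\kappa=e^{-2\lambda T}$,
$$E|R_q|^2=2\int_0^qE\operatorname{tr}d(R_s)\,ds+2N\kappa q\le C\varepsilon(q)^2,\qquad q\le T.$$
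Hence
$$\|S_{s,t}g-g\circ X_{t,s}\|\le C\operatorname{Lip}(g)\,\varepsilon(t-s),\qquad t-s\le T.\tag{2.10}$$

**Passive scalar over a longer time.** Let $b=t-s>T$, $Y_q=Y_{t,t-q}(x)$ and $G_q=H_{b-q}g$. Itô's formula gives
$$M:=g(Y_b)-G_T(Y_T)=\int_T^b\nabla G_q(Y_q)\cdot dY_q,$$
and $E_\beta M=(S_{s,t}g-S_{t-T,t}H_{b-T}g)(x)$. Let $Y',M'$ be copies with the same velocity and an independent molecular noise. With $R=Y-Y'$,
$$E(E_\beta M)^2=E[MM']=E\int_T^b\nabla G_q(Y_q)\cdot D(R_q)\nabla G_q(Y_q')\,dq.\tag{2.11}$$
By (2.1) and (2.9), with $\nu=2\kappa$ and $\tau=T$, this is at most $C\operatorname{Lip}(g)^2\sqrt b$.

We also need a bound in terms of $\sup|g|$. First, $\mu(q)=E\langle R_q\rangle^{-1}$ is nonincreasing. Indeed, $\langle r\rangle^{-1}$ is a mixture of Gaussians, so it is the Fourier transform of a probability measure. Moreover $Ee^{ik\cdot R_q}=\|S_{0,q}e^{ik\cdot x}\|^2$, which is nonincreasing by (2.4).

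Let $|g|\le1$, $b-T\ge2$ and $q_*=(T+b)/2$. Monotonicity and (2.9) give $\mu(q_*)\le C\sqrt b/(b-T)$. Since $|\nabla G_q|\le C(b-q)^{-1/2}$, the part of (2.11) over $[T,b-1]$ is at most
$$\frac{C}{b-T}\int_T^{q_*}\mu(q)\,dq+C\mu(q_*)\log b\le\frac{C\sqrt b\,\log(2+b)}{b-T}.$$
By symmetry between $Y$ and $Y'$, the remaining part is at most
$$C\,E\Big[\langle R_{b-1}\rangle^{-1}\Big(1+\sup_{b-1\le q\le b}|R_q-R_{b-1}|\Big)\int_{b-1}^b|\nabla G_q(Y_q)|^2dq\Big].$$
The last integral is comparable to the quadratic variation of the bounded martingale $G_q(Y_q)$. Condition at time $b-1$ and apply the Cauchy–Schwarz and Burkholder inequalities. This bounds the expression by $C\mu(b-1)\le C\mu(q_*)$. Altogether,
$$\|S_{s,t}g-S_{t-T,t}H_{b-T}g\|\le Cb^{1/4}\min\Big\{\operatorname{Lip}g,\ \sup|g|\sqrt{\frac{\log(2+b)}{b-T}}\Big\}.\tag{2.12}$$
For $b-T<2$ the second bound is trivial.

**Adding the reaction.** Write $\Pi_tg=g\circ X_{t,a(t)}$, so that $\tilde u(t)=\Pi_tw(t)$. Because $\Pi_t$ is a composition, $f(\Pi_tw)=\Pi_tf(w)$. Define
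$$\mathcal E_{s,t}=S_{s,t}\Pi_s-\Pi_tH_{a(t)-a(s)},\qquad \rho(t)=\mathcal E_{0,t}u_0+\int_0^t\mathcal E_{s,t}f(w(s))\,ds.$$
From (2.3),
$$u(t)-\tilde u(t)=\rho(t)+\int_0^tS_{s,t}\big[f(u(s))-f(\tilde u(s))\big]ds.$$
By (2.4) and Gronwall's inequality,
$$\|u(t)-\tilde u(t)\|\le\|\rho(t)\|+Le^{Lt}\int_0^t\|\rho(s)\|\,ds.\tag{2.13}$$

To estimate $\rho$, split
$$\mathcal E_{s,t}=S_{s,t}\big(\Pi_s-S_{a(s),s}\big)+\big(S_{a(s),t}-S_{a(t),t}H_{a(t)-a(s)}\big)+\big(S_{a(t),t}-\Pi_t\big)H_{a(t)-a(s)}.\tag{2.14}$$
The first and third terms are controlled by (2.4) and (2.10). The second vanishes for $t\le T$ and is controlled by (2.12) otherwise. Thus $\|\mathcal E_{s,t}g\|\le C\operatorname{Lip}(g)\varepsilon(t)$. Also $\|\mathcal E_{s,t}g\|\le2\sup|g|$. Since $\operatorname{Lip}w(s)\le\Lambda e^{Ls}$, we get for all $t$
$$\|\rho(t)\|\le Ce^{Lt}\min\{1,\Lambda\varepsilon(t)\},\qquad \|u(t)-\tilde u(t)\|\le Ce^{2Lt}\Lambda\,\varepsilon(t).\tag{2.15}$$

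For $t>T$ the dependence on $\Lambda$ can be made logarithmic. Put
$$\ell(t)=\log(2+t+\Lambda),\qquad \eta(t)=t^{1/4}\sqrt{\frac{\ell(t)}{t-T}}.$$
In (2.14), use the second bound of (2.12) together with $\operatorname{Lip}(H_qg)\le Cq^{-1/2}\sup|g|$. This gives
$$\|\mathcal E_{s,t}g\|\le C\min\{\sup|g|,\operatorname{Lip}(g)\varepsilon(s)\}+C\sup|g|\,\frac{t^{1/4}\sqrt{\ell(t)}}{\sqrt{a(t)-a(s)}}.\tag{2.16}$$
Direct integration shows that
$$\int_0^T\min\{1,\Lambda\varepsilon(s)\}\,ds\le C\sqrt{T\ell(t)}\le Ct\,\eta(t),\qquad \int_0^t\frac{ds}{\sqrt{a(t)-a(s)}}\le\frac{2t}{\sqrt{t-T}}.\tag{2.17}$$
The second inequality and (2.3) also give
$$\operatorname{Lip}w(s)\le C(1+Ls)(s-T)^{-1/2},\qquad s>T.\tag{2.18}$$

Insert (2.16) into the definition of $\rho$, noting that $\varepsilon(0)=0$. Use $\operatorname{Lip}w(s)\le\Lambda e^{Ls}$ for $s\le T$ and (2.18) for $s>T$. By (2.17),
$$\|\rho(t)\|\le C\big[(1+Lt)+Lte^{Lt}+Lt(1+Lt)\big]\eta(t)\le Ce^{2Lt}\eta(t).$$
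Together with (2.15) on $[0,T]$, this gives $\int_0^t\|\rho(s)\|ds\le Ce^{2Lt}t\,\eta(t)$. Then (2.13) yields
$$\|u(t)-\tilde u(t)\|\le Ce^{4Lt}\eta(t),\qquad t>T.$$

**Front data.** Let $u_0^l$ interpolate the front linearly across the strip $|x_1|\le l$, and let $u^l,w^l$ be the corresponding solutions. Iterating (2.3) gives
$$|u-u^l|\le e^{Lt}S_{0,t}|u_0-u_0^l|,\qquad |w-w^l|\le e^{Lt}H_{a(t)}|u_0-u_0^l|.$$
A Gaussian with covariance at least $tD(0)$ gives the strip probability at most $Cl/\sqrt t$. Hence, by (2.15),
$$\|u(t)-\tilde u(t)\|\le Ce^{2Lt}\big[(l/\sqrt t)^{1/2}+\varepsilon(t)/l\big].\tag{2.19}$$
We have $\varepsilon(t)\le C\sqrt t\,(t\vee T)^{-1/4}$. The choice $l=\sqrt t\,(t\vee T)^{-1/6}$ bounds both terms by $C(t\vee T)^{-1/12}$.

**The PDF.** Let $\gamma_t$ be the centered Gaussian density with covariance $tD(0)$. The displacement $X_{t,a(t)}(x)-x$ has density $\gamma_{t\wedge T}$. So the PDF of $\tilde u$ is
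$$P^*(u,x,t)=\int\gamma_{t\wedge T}(x-y)\,\delta\big(u-w(y,t)\big)\,dy.\tag{2.20}$$
Apply the chain rule to a smooth function of $w$ in (1.4). For $t<T$ it shows that $P^*$ solves the closed equation of [1], namely (1.3) with $\kappa=0$ and $\chi=0$. For $t>T$ it shows that $P^*$ solves (1.3), with the dissipation term given by
$$\chi_{ij}P^*=\int\gamma_T(x-y)\,(\nabla w_i\cdot D_\kappa\nabla w_j)(y,t)\,\delta\big(u-w(y,t)\big)\,dy.\tag{2.21}$$

We collect these results, writing $W_2$ for the quadratic Wasserstein distance.

**Theorem 2.1.** *Assume (2.1), (2.2) and $0<\kappa\le1/2$. Let $u$ solve (1.1), and let $\tilde u$ be given by (1.4) and (1.5). Then*
$$\|u(t)-\tilde u(t)\|\le Ce^{4Lt}\,t^{1/4}\times\begin{cases}\Lambda\,e^{-c(T-t)^2/T},&t\le T,\\[4pt] \min\Big\{\Lambda,\sqrt{\dfrac{\log(2+t+\Lambda)}{t-T}}\Big\},&t>T.\end{cases}$$
*For front data, the bound is $Ce^{2Lt}(t\vee T)^{-1/12}$ for all $t$. The same bounds hold for $\sup_xW_2(P,P^*)$, where $P$ is the one point PDF of $u$ and $P^*$ is (2.20). The constants do not depend on $\kappa$, $t$, $L$ or $\Lambda$.*

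For fixed Lipschitz data and bounded $Lt$, the error tends to zero as $\kappa\to0$, uniformly outside the window $|t-T|\le\sqrt T\log^2T$. No scale separation between the data and the velocity is required.

### 2.3 Applications

In the explicit formulas below, $D_0=D_{11}(0)$ and $\xi$ is a standard normal variable. We replace $D_0+2\kappa$ by $D_0$, which does not affect the limits.

#### 2.3.1 A Scalar Equation with Fisher Nonlinearity

Take $f(u)=(\mathrm{Da}/T)\,u(1-u)$, with a fixed Damköhler number $\mathrm{Da}$, and $u_0=\mathbf 1_{\{x_1>0\}}$. Until time $T$ we have $w=u_0$, so the mean front only diffuses, as found in [1].

Let $U$ solve $U_s=\frac12U_{yy}+\mathrm{Da}\,U(1-U)$ with step data. At $x_1=y\sqrt{D_0T}$ and $t=sT$, with $s>1$, Theorem 2.1 gives
$$u(x,t)\to U(y+\xi,\,s-1)\quad\text{in law as }\kappa\to0.$$
Thus a Fisher front is launched at time $T$, and it is seen through a Gaussian shift whose variance no longer grows.

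#### 2.3.2 The Combustion System at Any Reaction Rate

Let $f=Kf_0$, with $f_0$ bounded and Lipschitz. We call $f_0$ *dissipative* on a compact convex set $\Sigma$ if the following hold.

1. The set $\Sigma$ is invariant for $\dot u=f_0(u)$, and $Qf_0=0$ on $\Sigma$ for a linear map $Q$.
2. For each $z\in Q\Sigma$, $f_0$ has exactly one zero $u_e(z)$ in $\Sigma\cap\{Qu=z\}$.
3. There are smooth convex functions $h_n$ near $\Sigma$, converging uniformly on $\Sigma$ to a function $h$, with $\nabla h_n\cdot f_0\le-|f_0|^2+1/n$ on $\Sigma$.

The flame (1.2) is dissipative, with $\Sigma=[0,1]^2$, $Qu=u_1-u_2$, $u_e(z)=(z_+,z_-)$ and $h_n=u_1+u_2$. So is any mass action network in detailed balance that satisfies condition 2. There one takes for $h$ a large multiple of the free energy, for $\Sigma$ a sublevel set, and for $h_n$ small translates of $h$.

We combine Theorem 2.1 with the usual entropy method for fast reactions. Constants may now depend on $f_0$, $\Sigma$, $Q$ and $h$.

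**Entropy inequality.** Fix $v$ and put $U_q=u(Y_{t,t-q}(x),t-q)$. By (2.3), $U_q+\int_0^qf(U_p)\,dp$ is a martingale with respect to $\beta$. Itô's formula therefore gives, for convex $\varphi\in C^1$,
$$\varphi(u(t))\le S_{s,t}\varphi(u(s))+\int_s^tS_{r,t}(\nabla\varphi\cdot f)(u(r))\,dr.$$
For $\varphi=\operatorname{dist}(\cdot,\Sigma)^2$ we have $\nabla\varphi\cdot f\le2L\varphi$. So solutions that start in $\Sigma$ stay there. Taking $\varphi=h_n$ and letting $n\to\infty$ gives
$$h(u(t))+K\int_s^tS_{r,t}|f_0(u(r))|^2dr\le S_{s,t}h(u(s)).\tag{2.22}$$
The same statements hold for $w$, with $H_{a(t)-a(r)}$ in place of $S_{r,t}$.

Applied to constant data, (2.22) shows that $u_e(z)$ is the only minimizer of $h$ on $\Sigma\cap\{Qu=z\}$. The map $u_e$ has compact graph, so it is continuous. Put $h_e=h\circ u_e$. The three functions
$$h(u)-h_e(Qu),\qquad |f_0(u)|^2,\qquad |u-u_e(Qu)|^2\tag{2.23}$$
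are continuous and nonnegative on $\Sigma$, and have the same zeros. By compactness, if the mean of one tends to zero along a sequence of probability measures, so do the means of the others.

**Convergence.** Fix Lipschitz or front data with values in $\Sigma$, and fix $\theta>0$. Take any sequence of $(\kappa,K,x,t)$ with $\kappa\to0$. For Lipschitz data, require $|t-T|\ge\theta T$. We show that $E|u(x,t)-\tilde u(x,t)|^2\to0$.

Along subsequences with $Kt$ bounded, this is Theorem 2.1. So let $Kt\to\infty$, and choose $t_1$ with $t_1/t\to0$ and $Kt_1\to\infty$. The fields $Z=Qu$ and $z=Qw$ solve (2.3) with $f=0$. By Theorem 2.1,
$$\|Z(s)-\Pi_sz(s)\|\to0\quad\text{uniformly for }s\in[t-t_1,t].\tag{2.24}$$

For such $s$, let $\gamma'$ be the centered Gaussian law with covariance $(a(t)-a(s))D(0)+\alpha I$, where $0\le\alpha\le2\kappa t_1$. Then, uniformly in $s$ and $\alpha$,
$$\gamma_{t\wedge T}*\big[\gamma'*h_e(z(s))-h_e(z(t))\big](x)\to0.\tag{2.25}$$
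We check this in three cases, using the uniform continuity of $h_e$.

- For Lipschitz data and $t<T$, we have $z(s)=z(t)=Qu_0$ and $\alpha\le2\kappa T\to0$.
- For Lipschitz data and $t>T$, we have $\operatorname{Lip}z(s)\le C_\theta t^{-1/2}$ and $z(t)=H_{t-s}z(s)$. Both $\gamma'$ and $H_{t-s}$ have variance $o(t)$.
- For front data, both terms have the form $E\,\Psi((x_1+\sigma_1\xi)/\sigma_2)$, for a fixed $\Psi$ continuous on $[-\infty,\infty]$, with $ct\le\sigma_1^2+\sigma_2^2\le Ct$. This expression is a continuous function of $(x_1,\sigma_1,\sigma_2)/\sqrt t$ on a compact set, where $x_1=\pm\infty$ is allowed. The two arguments differ by $o(1)$.

Now take expectations in (2.22) over $[t-t_1,t]$. There is an $s$ in this interval with
$$H_{t-s}E|f_0(u(s))|^2(x)\le C/(Kt_1)\to0.$$
Using (2.22), then (2.23), and then (2.24) and (2.25), we find
$$Eh(u(x,t))\le H_{t-s}Eh(u(s))(x)=H_{t-s}Eh_e(Z(s))(x)+o(1)=Eh_e(Z(x,t))+o(1).$$
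By (2.23) again,
$$E|u(x,t)-u_e(Z(x,t))|^2\to0.\tag{2.26}$$
The same argument applies to the inequality for $w$ after convolution with $\gamma_{t\wedge T}$. It gives $E|\tilde u(x,t)-u_e(\Pi_tz(x,t))|^2\to0$. Now (2.24) and the continuity of $u_e$ complete the proof of:

**Theorem 2.2.** *Assume (2.1). Let $f=Kf_0$ with $f_0$ dissipative on $\Sigma$, and let $u_0$ take values in $\Sigma$. For front data,*
$$\lim_{\kappa\to0}\ \sup_{K\ge0}\ \sup_{t>0}\ \sup_x\,E|u(x,t)-\tilde u(x,t)|^2=0.$$
*For Lipschitz data the same holds with $t$ restricted to $|t-T|\ge\theta T$, for any fixed $\theta>0$. In both cases $W_2(P,P^*)\to0$ with the same uniformity.*

**Flame statistics.** Consider (1.2) with $u_1^0=\mathbf 1_{\{x_1>0\}}$ and $u_2^0=1-u_1^0$. For $t\le T$, the limiting mixture variable $Z=u_1-u_2$ takes only the values $\pm1$. For $t>T$ we have $z=\operatorname{erf}\big(x_1/\sqrt{2D_0(t-T)}\big)$. So $Z$ has asymptotically the law of
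$$\operatorname{erf}\Big(\frac{x_1+\sqrt{D_0T}\,\xi}{\sqrt{2D_0(t-T)}}\Big).\tag{2.27}$$
With $y=\operatorname{erf}^{-1}Z$, its density is
$$P^*(Z,x,t)=\frac12\sqrt{\frac{t-T}{T}}\,\exp\Big\{y^2-\frac{\big(y\sqrt{2D_0(t-T)}-x_1\big)^2}{2D_0T}\Big\}.\tag{2.28}$$
This is the family postulated by the mapping closure [2, 3], here with no free parameter. At $x_1=0$ it is U-shaped for $T<t<2T$, uniform at $t=2T$, and unimodal afterwards.

Writing $w=\mathcal W(z,t)$ turns (1.4), for $t>T$, into
$$\mathcal W_t=\tfrac12\chi\,\mathcal W_{zz}+f(\mathcal W),\qquad \chi=D_0z_{x_1}^2=\frac{2\,e^{-2(\operatorname{erf}^{-1}z)^2}}{\pi(t-T)}.\tag{2.29}$$
This is the flamelet equation of [4], and $\tilde u=\mathcal W(\Pi_tz,t)$.

Now fix $K>0$. Then $u-(Z_+,Z_-)\to0$ in mean square, uniformly in $x$ and $t$. For $t\le T$ this follows from Theorem 2.2, since $w=u_0$. For $t>T$ it is (2.26). In particular $E[u_1]=\frac12E|Z|+o(1)$ at $x_1=0$. For an independent copy $\xi'$ of $\xi$ and $k>0$,
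$$E|\operatorname{erf}(k\xi/\sqrt2)|=\Pr(|\xi'|<k|\xi|)=\tfrac2\pi\arctan k.$$
By (2.27), therefore,
$$E[u_1]\big|_{x_1=0}=\frac1\pi\arctan\sqrt{\frac{T}{(t-T)_+}}+o(1).\tag{2.30}$$

The mean fuel burnt per unit area is $\mathcal B(t)=K\int_0^t\!\int E[u_1u_2]\,dx_1\,ds$. By (2.3) it equals $\int E[\frac12(1+Z)-u_1]\,dx_1$. Since $u_1\ge Z_+$, the integrand lies between $0$ and $\frac12(1-|EZ|)$, which has Gaussian tails in $x_1/\sqrt t$. Up to a uniform $o(1)$, the integrand equals $\frac12\gamma_{t\wedge T}*(1-|z|)$. Integration gives
$$\mathcal B(t)=\sqrt{2D_0(t-T)_+/\pi}+o(\sqrt t).\tag{2.31}$$

**Proposition 2.1.** *Assume (2.1), and consider the flame (1.2) with the above front data and fixed $K>0$. As $\kappa\to0$, the $W_2$ distance between the law of $Z$ and (2.28) tends to zero, uniformly in $x$ and $t>T$. Formulas (2.30) and (2.31) hold uniformly in $t>0$.*

For the same data, the formulas of [1] give $E[u_1]=1/2$ at $x_1=0$ and $\mathcal B=0$ at all times. They therefore fail at $t=(1+\theta)T$ for every $\theta>0$, so the time $T$ is sharp. Also, without flow $\mathcal B(t)\le\sqrt{4\kappa t/\pi}$. Thus the independence of the total reaction from the velocity, proved in [1] for $\kappa=0$, does not survive past $T$.

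## 3. Multi-Point PDFs and their Gaussian Form

Let $x^1,\dots,x^n$ be distinct points, and let $P_n$ be the joint PDF of the values $u(x^i,t)$. Constants may now depend on $n$.

The backward trajectories $X^i_q=X_{t,t-q}(x^i)$ form a martingale in $\mathbb R^{Nn}$ with covariance rate $A_q=(D(X^i_q-X^j_q))_{i,j}$. Let $p_n$ be its transition kernel. The joint PDF of the values $\tilde u(x^i,t)$ is
$$P_n^*=\int p_n(t\wedge T;\,x^1,\dots,x^n;\,dy^1\cdots dy^n)\prod_{i=1}^n\delta\big(u^i-w(y^i,t)\big).\tag{3.1}$$
For $t\le T$ this solves the multi-point equation of [1]. Since $u$ and $\tilde u$ are built from the same velocity,
$$W_2(P_n,P_n^*)\le\sqrt n\,\|u(t)-\tilde u(t)\|.\tag{3.2}$$

In [1] an explicit formula is found for two nearby points under isotropy. We now give one for every configuration, valid at large times.

Consider chains from $x^i$ to $x^j$ through the given points, and let $r_{ij}$ be the smallest possible length of the longest step. Then $|x^i-x^j|/n\le r_{ij}\le|x^i-x^j|$. Put
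$$\tau_{ij}=\lambda^{-1}\log_+(1/r_{ij}),\qquad \tau_{ii}=\infty.$$
For each $q\ge0$, the condition $q<\tau_{ij}$ is an equivalence relation on the indices. So the block matrix $\bar A_q=(\mathbf 1_{\{q<\tau_{ij}\}}D(0))_{i,j}$ is nonnegative.

Apply Lemma 2.1 to $R=X^i-X^j$, with $\nu=0$, $\tau=\tau_{ij}$ and $b_0=\log n$. Before $\tau_{ij}$ use $|D(r)-D(0)|\le C(|r|\wedge1)$, and afterwards use (2.1). This gives
$$\int_0^sE|A_q-\bar A_q|\,dq\le C\sqrt s.$$

On an enlarged probability space we can write $dX_q=A_q^{1/2}dB_q$, with $B$ a standard Brownian motion. Define
$$(\xi^1,\dots,\xi^n)=\int_0^{t\wedge T}\bar A_q^{1/2}\,dB_q.$$
This vector is centered Gaussian, with
$$E[\xi^i\otimes\xi^j]=\min(t,T,\tau_{ij})\,D(0).\tag{3.3}$$
The Powers–Størmer inequality [18] states that $\operatorname{tr}(A^{1/2}-\bar A^{1/2})^2$ is at most the trace norm of $A-\bar A$, for nonnegative matrices $A,\bar A$. With the Itô isometry it yields
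$$\sum_iE|X^i_{t\wedge T}-x^i-\xi^i|^2\le C\sqrt t.\tag{3.4}$$

So replacing $\tilde u(x^i,t)$ by $w(x^i+\xi^i,t)$ costs at most $Ct^{1/4}\operatorname{Lip}w(t)$ in root mean square. We bound $\operatorname{Lip}w(t)$ by $\Lambda e^{Lt}$ or by (2.18). For front data we interpolate as in (2.19), with $l=t^{1/3}$.

Finally, suppose the chemistry is dissipative and $Kt\to\infty$. The vectors $x^i+\xi^i$ and $X^i_{t\wedge T}$ have the same law. By the proof of Theorem 2.2, $w-u_e(z)$ tends to zero in mean square at both. It then suffices to compare the values of $z$, for which $L=0$. We have proved:

**Theorem 3.1.** *Under the hypotheses of Theorem 2.1, the $n$-point PDF satisfies (3.2). Let $P_n^G$ be the law of*
$$\big(w(x^1+\xi^1,t),\dots,w(x^n+\xi^n,t)\big),$$
*where the centered Gaussian vector has covariance (3.3). Uniformly in the positions of the points,*
$$W_2(P_n,P_n^G)\le Ce^{4Lt}\,t^{1/4}\min\Big\{\Lambda,\sqrt{\frac{\log(2+t+\Lambda)}{(t-T)_+}}\Big\}.$$
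*For front data the bound is $Ce^{2Lt}t^{-1/12}$. Under the hypotheses of Theorem 2.2, $W_2(P_n,P_n^G)\to0$ as $\kappa\to0$, uniformly in $K$, in the points, and in $t\ge(1+\theta)T$.*

As an example, take two points at distance $r$ in the plane $x_1=0$ of the flame. The function $z$ is a Gaussian average of a sign. Signs of two centered jointly normal variables with correlation $k$ have mean product $\frac2\pi\arcsin k$. Hence, as $\kappa\to0$ and $t\to\infty$, uniformly in $r$,
$$E[Z(x^1,t)Z(x^2,t)]=\frac2\pi\arcsin\frac{\min\{t,\ T,\ \lambda^{-1}\log_+(1/r)\}}{t}+o(1).$$

## 4. Concluding Remarks

In a smooth incompressible white in time flow, weak molecular diffusion acts as eddy diffusion delayed by the time $T$. This closes the one point and multi-point PDFs asymptotically. At large times the velocity enters only through $D(0)$ and $\lambda$. For the non-premixed flame, the mapping closure PDF and the flamelet equation follow from the equations of motion.

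The results have limits. Near and after the transition, our error bounds decay only like powers of $t$, which is of order $\log(1/\kappa)$ at the transition. We do not claim that the exponents are optimal, and Theorem 2.2 comes without a rate. For a fixed reaction that is not dissipative, such as Fisher's at a rate of order one, the factor $e^{4Lt}$ confines Theorem 2.1 to a fraction of $T$. The extension to velocities with finite correlation time, raised in [1], is not treated here.
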